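\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage[all]{xy}

\def\Pt{\mathrm{Pt}}
\def\EE{\mathbb{E}}
\def\into{\rightarrowtail}
\def\onto{\twoheadrightarrow}
\def\splito{\rightleftarrows}

\theoremstyle{plain}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lma}[subsection]{Lemma}

\theoremstyle{remark}
\newtheorem{exm}[subsection]{Example}

\begin{document}

\title{Partial difunctionality and partial Mal'tsevness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every relation in a $\Sigma$-Mal'tsev category satisfies a partial form of difunctionality. This gives a short proof, without pushouts or quotients, of Bourn's theorem that base-change along a split epimorphism is fully faithful and saturated on subobjects, relatively to $\Sigma$. The four other theorems of Bourn's article are also proved from the definitions.
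\end{abstract}

\maketitle

\section*{Introduction}

A relation $D$ is \emph{difunctional} when $aDb$, $cDb$ and $cDd$ imply $aDd$. The finitely complete categories in which all relations have this property are the Mal'tsev categories \cite{CLP}, \cite{CPP}. Bourn characterized them in \cite{B96} by the condition that any pullback of two split epimorphisms is generated by its two canonical sections.

In \cite{B15} he imposed this condition only when one of the two split epimorphisms lies in a given class $\Sigma$. The resulting $\Sigma$-Mal'tsev categories include monoids and semi-rings with their Schreier split epimorphisms \cite{BMMS}. That article contains five theorems:
\begin{itemize}
\item base-change along a split epimorphism is fully faithful and saturated on subobjects, relatively to $\Sigma$ (Theorem 4.7);
\item $\Sigma$-equivalence relations have centralizers if and only if the category is action distinctive (Theorem 5.5);
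\item for a point-congruous $\Sigma$, the $\Sigma$-special morphisms with a fixed codomain form a Mal'tsev category (Theorem 6.7);
\item in the regular case, direct images of $\Sigma$-relations are transitive (Theorem 7.10);
\item $\Sigma$-protomodularity implies $\Sigma$-Mal'tsevness and, for a point-congruous $\Sigma$, makes base-change conservative (Theorem 8.6).
\end{itemize}
Its introduction singles out none of them. We take the base-change theorem as the main one, but we prove all five, with their original hypotheses and conclusions.

Relations in a $\Sigma$-Mal'tsev category need not be difunctional, and for this reason \cite{B15} sets difunctionality aside and builds separate tools for each theorem. Our observation is that enough of it survives: \emph{the implication above holds when the pair $(c,d)$ is parametrized by a split epimorphism in $\Sigma$, and $(c,b)$ is its value on the section}. This is Lemma \ref{dif}, whose proof is one application of the axiom.

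The saturation property and the third and fourth theorems are then three instances of this lemma. It replaces, respectively, the construction of a quotient of a discrete fibration, a detour through connectors and internal groupoids, and the calculus of regular pushouts. For the second theorem we keep Bourn's strategy, but replace double relations by two explicit formulas. The fifth already had a short proof; we include it for completeness and claim no new idea there. No result of \cite{B15} is used.

In the global Mal'tsev context, the base-change theorem goes back to \cite{B96}; the survey \cite[Section 3.4]{BGJ} proves it through strongly unital fibres and correlated pairs of functors. Still in that context, the link between difunctionality and pullbacks of split epimorphisms is classical, and Lemma \ref{dif} is a relative version of it; see \cite{B96} and, for a close formulation, \cite[Theorem 2.5]{MV}. The proof of the lemma extends the known argument for the transitivity of $\Sigma$-relations \cite[Proposition 2.3]{B15}, which is written with elements in \cite{B26} in the case of prequandles. Direct images of equivalence relations were revisited in \cite{BM}, again by means of regular pushouts.

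\medskip
\noindent Section 1 fixes the setting and Section 2 proves the lemma. Section 3 contains the base-change theorem. Sections 4 to 7, which are independent of one another, treat centralizers, point-congruous classes, direct images and partial protomodularity.

\section{The fibration of points}

Throughout, $\EE$ is a finitely complete category. A \emph{point} over $Y$ is a split epimorphism with a chosen section, $(f,s):X\splito Y$. Points form a category $\Pt(\EE)$ whose finite limits are levelwise, and those over $Y$ form its fibre $\Pt_Y(\EE)$, see \cite{B91}. A map $h:Y'\to Y$ gives a base-change functor $h^*:\Pt_Y(\EE)\to\Pt_{Y'}(\EE)$, which preserves monomorphisms.

We fix a class $\Sigma$ of points which is \emph{fibrational}: it contains the isomorphisms and is stable under pullback. It determines full subcategories $\Sigma(\EE)\subset\Pt(\EE)$ and $\Sigma_Y(\EE)\subset\Pt_Y(\EE)$. It is \emph{point-congruous} if $\Sigma(\EE)$ is moreover closed under finite limits. A \emph{$\Sigma$-relation} on $X$ is a reflexive relation $S$ whose first projection and diagonal form a point $(d_0,s_0):S\splito X$ in $\Sigma$. A map $f$ is \emph{$\Sigma$-special} if its kernel relation $R[f]$ is a $\Sigma$-relation.

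An \emph{element} of $X$ means a map $T\to X$ with arbitrary domain, and a \emph{condition} on the elements of $X$ means a subobject of $X$. All our conditions will be conjunctions of equations and memberships in given subobjects, so they are obtained by equalizers and pullbacks.

\begin{dfn}[\cite{B15}]
The category $\EE$ is $\Sigma$-Mal'tsev if, for any $(f,s)$ in $\Sigma$ and any point $(g,t)$ with the same codomain, the two sections into the pullback
$$\xymatrix{
W\times_YX \ar@<-3pt>[r] \ar@<-3pt>[d] & X \ar@<-3pt>[l] \ar@<-3pt>[d]_f\\
W \ar@<-3pt>[r]_g \ar@<-3pt>[u] & Y \ar@<-3pt>[l]_t \ar@<-3pt>[u]_s}
$$
are jointly extremally epic.
\end{dfn}

\noindent In terms of elements, this reads:
\begin{itemize}
\item[(M)] \emph{a condition on the pairs $(w,x)$ with $g(w)=f(x)$ holds for all of them as soon as it holds for the pairs $(w,sg(w))$ and $(tf(x),x)$.}
\end{itemize}
In Sections 2 to 6, \emph{the category $\EE$ is assumed to be $\Sigma$-Mal'tsev}.

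\section{Partial difunctionality}

\begin{lma}\label{dif}
Let $D\into U\times V$ be any relation and $(f,s):X\splito Y$ a point in $\Sigma$. Let $u:Y\to U$ and $v:X\to V$ be maps such that $uf(x)\,D\,v(x)$ for all $x$. Then, for all elements $a$ of $U$ and $x$ of $X$:
$$a\,D\,vsf(x)\ \Longrightarrow\ a\,D\,v(x).$$
\end{lma}
\proof
Let $W=\{(a,y)\mid a\,D\,vs(y)\}$. By the hypothesis at $x=s(y)$, the projection $W\to Y$ is split by $y\mapsto(u(y),y)$. On $W\times_YX=\{(a,x)\mid a\,D\,vsf(x)\}$, consider the condition $a\,D\,v(x)$. It holds for $x=s(y)$ by definition of $W$, and for $a=uf(x)$ by hypothesis. By (M), it always holds.
\endproof

This is the difunctionality implication for $b=vsf(x)$, $c=uf(x)$ and $d=v(x)$. Nothing is required of the projections of $D$ itself.

\section{Base-change along split epimorphisms}

A subobject of $Y\times_ZB$ is a relation from $Y$ to $B$. We shall see that, when it is a point in $\Sigma$ over $Y$, partial difunctionality forces it to depend on $y$ only through the image of $y$ in $Z$.

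\begin{thm}[{\cite[Theorem 4.7]{B15}}]\label{sat}
Let $(g,t):Y\splito Z$ be any split epimorphism and $B$ any object of $\Pt_Z(\EE)$. Then:\\
1) for $A$ in $\Sigma_Z(\EE)$, every map $h:g^*A\to g^*B$ of $\Pt_Y(\EE)$ is $g^*(k)$ for a unique map $k:A\to B$ of $\Pt_Z(\EE)$;\\
2) $g^*$ induces a bijection between the subobjects of $B$ with domain in $\Sigma_Z(\EE)$ and the subobjects of $g^*B$ with domain in $\Sigma_Y(\EE)$.
\end{thm}
\proof
Write $(f,s)$ for the structure maps of both $A$ and $B$. Thus $g^*B$ is $\{(y,b)\mid g(y)=f(b)\}$, with section $y\mapsto(y,sg(y))$. The functors $g^*$ and $t^*$ preserve monomorphisms and the class $\Sigma$, and $t^*g^*$ is canonically isomorphic to the identity since $gt=1_Z$. So it suffices to show that $g^*t^*$ fixes the maps and the subobjects in question.

1) Write $h(y,a)=(y,\phi(y,a))$, so that $k=t^*(h)$ is given by $k(a)=\phi(tf(a),a)$. The equation $\phi(y,a)=k(a)$ holds for $y=tf(a)$. It also holds for $a=sg(y)$, since $h$ and $k$ preserve the sections. By (M) it always holds, that is, $h=g^*(k)$.

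2) Let $M\into g^*B$ be a subobject in $\Sigma_Y(\EE)$, seen as a relation from $Y$ to $B$. Suppose $yMb$ and $g(y')=g(y)$. As $M$ contains the section, we have $y'M\,sg(y)$. Lemma \ref{dif}, applied to $D=M$, the point $M\splito Y$, $u=1_Y$ and $v(y,b)=b$, gives $y'Mb$. Since $y$ and $tg(y)$ have the same image under $g$, it follows that
$$yMb\iff tg(y)\,M\,b,$$
that is, $M=g^*t^*M$.
\endproof

The invariance of $M$ under $R[g]$ is also present in \cite{B15}, in the form of a discrete fibration between kernel relations. The proof there goes on to split this fibration, construct its coequalizer and compare the latter with $B$, while 1) rests on a separate pushout lemma. None of these constructions is needed above.

\begin{exm}
The restriction to $\Sigma$ in 2) cannot be dropped. In the category of monoids, take $Z=0$ and $Y=B=\mathbb N$. The submonoid $\{(y,b)\mid b\leq y\}$ of $g^*B=\mathbb N\times\mathbb N$ contains the section, but is not of the form $\mathbb N\times B'$.
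\end{exm}

\section{Existence of centralizers}

Let $R$ be an equivalence relation and $S$ a $\Sigma$-relation on $X$. As in the Mal'tsev context \cite{BG}, one writes $[R,S]=0$ when there is a \emph{connector}, namely a map $p:\{(x,y,z)\mid xRySz\}\to X$ with $p(x,y,y)=x$ and $p(y,y,z)=z$. The \emph{centralizer} of $S$ is the largest such $R$, if there is one.

An equivalence relation on a point $(f,s):X\splito Y$ in $\Pt(\EE)$ is a pair $(T,R)$ of equivalence relations on $X$ and $Y$ which are preserved by $f$ and $s$. It is \emph{cartesian} if its two projection squares are pullbacks. By symmetry, this means that
$$T\longrightarrow R\times_YX=\{(y,x)\mid yRf(x)\},\qquad (x',x)\mapsto(f(x'),x),$$
is invertible. The category $\EE$ is \emph{action distinctive} if every point $(f,s)$ with $f$ $\Sigma$-special carries a largest cartesian equivalence relation, see \cite{B13} and \cite{B15}.

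We use the classical description of discrete fibrations by actions. Here associativity will come for free.

\begin{dfn}
An equivalence relation $R$ on $Y$ acts on $(f,s):X\splito Y$ if there is a map $R\times_YX\to X$, $(y,x)\mapsto y\cdot x$, such that
$$f(y\cdot x)=y,\qquad f(x)\cdot x=x,\qquad y\cdot s(y')=s(y).$$
\end{dfn}

\begin{lma}\label{act}
1) For $(f,s)$ in $\Sigma$, the assignment $(T,R)\mapsto R$ is an order isomorphism from the cartesian equivalence relations on $(f,s)$ to the equivalence relations which act on $(f,s)$.\\
2) For a $\Sigma$-relation $S$, any connector satisfies $xS\,p(x,y,z)$, and $[R,S]=0$ if and only if $R$ acts on $(d_0,s_0):S\splito X$.
\end{lma}
\proof
1) If $(T,R)$ is cartesian, let $y\cdot x$ be the unique element over $y$ which is $T$-related to $x$. This is an action, since $T$ is reflexive and $s$ preserves the relations, and
\begin{equation}\label{T}
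x'Tx\iff f(x')Rf(x)\ \text{ and }\ x'=f(x')\cdot x.
\end{equation}
If $(T',R')$ is also cartesian and $R\subset R'$, the two actions agree on both sections of $R\times_YX$, hence everywhere by (M). So $T\subset T'$. Thus the assignment preserves and reflects the order, and in particular is injective.

Conversely, let $R$ act on $(f,s)$. For $yRy'Rf(x)$ we have
$$y\cdot(y'\cdot x)=y\cdot x.$$
Indeed, apply (M) to $W=\{(y,y',y'')\mid yRy'Ry''\}$, with its last projection split by the diagonal: both sides are $s(y)$ when $x=s(y'')$, and both are $x$ when $y=y'=f(x)$. The reflexive relation $T$ defined by \eqref{T} is therefore transitive. It is symmetric, since $x'=f(x')\cdot x$ gives $f(x)\cdot x'=f(x)\cdot x=x$. The maps $f$ and $s$ preserve the relations, and $(y,x)\mapsto(y\cdot x,x)$ is inverse to $T\to R\times_YX$.

2) The condition $xS\,p(x,y,z)$ holds for $z=y$ and for $x=y$, hence always by (M). So $x\cdot(y,z)=(x,p(x,y,z))$ defines an action. Conversely, any action has this form, and its last two axioms say that $p$ is a connector.
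\endproof

\begin{thm}[{\cite[Theorem 5.5]{B15}}]
The category $\EE$ is action distinctive if and only if every $\Sigma$-equivalence relation has a centralizer.
\end{thm}
\proof
Let $\EE$ be action distinctive and $S$ a $\Sigma$-equivalence relation. As a point over $S$, the kernel relation $R[d_0]=\{(x,y,z)\mid xSy,\ xSz\}=\{(x,y,z)\mid xSySz\}$ is $d_1^*(d_0,s_0)$. So $d_0$ is $\Sigma$-special, and $(d_0,s_0)$ has a largest cartesian equivalence relation $(T,R)$. By Lemma \ref{act}, $R$ is the centralizer of $S$.

Conversely, suppose centralizers exist, and let $(f,s):X\splito Y$ be a point with $f$ $\Sigma$-special. It lies in $\Sigma$, being the pullback of $(d_0,s_0):R[f]\splito X$ along $s$. Let $C$ be the centralizer of $R[f]$, with connector $p$. Then $s^{-1}(C)$ acts on $(f,s)$ by
$$y\cdot x=p(s(y),sf(x),x),$$
the first axiom being given by Lemma \ref{act}.2. If $(T,R)$ is any cartesian equivalence relation on $(f,s)$, then by \eqref{T} its action gives the connector
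$$(x',x,z)\longmapsto f(x')\cdot z$$
for the pair $(T,R[f])$. Hence $T\subset C$, and $R\subset s^{-1}(T)\subset s^{-1}(C)$. By Lemma \ref{act}.1, $s^{-1}(C)$ underlies the largest cartesian equivalence relation on $(f,s)$.
\endproof

\section{Point-congruous classes}

Let $\Sigma l_Y\EE$ be the full subcategory of $\EE/Y$ on the $\Sigma$-special maps. For its reflexive relations, Lemma \ref{dif} yields difunctionality in full.

\begin{thm}[{\cite[Theorem 6.7]{B15}}]
If $\Sigma$ is point-congruous, then $\Sigma l_Y\EE$ is a Mal'tsev category.
\end{thm}
\proof
For a map $q$ with domain $X$, let $K(q)$ be the point $(d_0,s_0):R[q]\splito X$. The functor $K:\EE/Y\to\Pt(\EE)$ preserves pullbacks, and $K(1_Y)$ is in $\Sigma$. So $\Sigma l_Y\EE$ is closed under finite limits in $\EE/Y$. A reflexive relation on one of its objects $q:X\to Y$ is thus a reflexive relation $D$ on $X$ in $\EE$ such that $qd_0=qd_1$ is $\Sigma$-special.

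The point $K(d_0)$ is the pullback of $K(qd_0)\to K(q)$ along the diagonal $K(1_X)\to K(q)$, so it is in $\Sigma$. It consists of the triples $(c,b,d)$ with $cDb$ and $cDd$, with projection $(c,b,d)\mapsto(c,b)$ and section $(c,b)\mapsto(c,b,b)$. Lemma \ref{dif}, with $u(c,b)=c$ and $v(c,b,d)=d$, gives
$$aDb,\ cDb,\ cDd\ \Longrightarrow\ aDd.$$
Taking $c=b$ shows that $D$ is transitive. Taking $a=b$ and $d=c$ shows that it is symmetric.
\endproof

\section{The regular context}

In a regular category \cite{Ba}, the \emph{direct image} $q(S)$ of a relation $S$ on $X$ along $q:X\to Y$ is given by the image factorization $S\onto q(S)\into Y\times Y$ of $(qd_0,qd_1)$. We do not know that it is a $\Sigma$-relation when $S$ is one, but Lemma \ref{dif} applies to it all the same.

\begin{thm}[{\cite[Theorem 7.10]{B15}}]
Let $\EE$ be regular, $q:X\onto Y$ a regular epimorphism and $S$ a $\Sigma$-relation on $X$. Then $q(S)$ is transitive. If $S$ is a $\Sigma$-equivalence relation, then $q(S)$ is an equivalence relation.
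\end{thm}
\proof
Lemma \ref{dif}, applied to $D=q(S)$, the point $(d_0,s_0):S\splito X$, $u=q$ and $v=qd_1$, gives
$$a\,D\,q(x),\ xSx'\ \Longrightarrow\ a\,D\,q(x').$$
Let $aDb$ and $bDc$. Regular epimorphisms being strong, $aDc$ may be checked after composing with the pullback of $S\onto D$ along $(b,c)$. We may then write $(b,c)=(q(x),q(x'))$ with $xSx'$, and the implication gives $aDc$. In the same way, $D$ is reflexive because $q$ is a regular epimorphism, and it is symmetric when $S$ is.
\endproof

\section{Partial protomodularity}

We no longer assume that $\EE$ is $\Sigma$-Mal'tsev. A point $(f,s):X\splito Y$ is \emph{strongly split} if, for every $h:Y'\to Y$, the section $s$ and the projection $h^*X\to X$ are jointly extremally epic. The category $\EE$ is \emph{$\Sigma$-protomodular} if all the points in $\Sigma$ are strongly split. The following proof is Bourn's, with the reduction to monomorphisms made explicit.

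\begin{thm}[{\cite[Theorem 8.6]{B15}}]
Let $\EE$ be $\Sigma$-protomodular. Then:\\
1) $\EE$ is $\Sigma$-Mal'tsev;\\
2) if $\Sigma$ is point-congruous, every base-change $h^*:\Sigma_Y(\EE)\to\Sigma_{Y'}(\EE)$ is conservative.
\end{thm}
\proof
1) With the notation of (M), the point $W\times_YX\splito W$ is in $\Sigma$, hence strongly split. Its section is $w\mapsto(w,sg(w))$, and the projection from its pullback along $t$ is $x\mapsto(tf(x),x)$. This gives (M).

2) Let $m:A\to B$ be a map of $\Sigma_Y(\EE)$ with $h^*(m)$ invertible. The kernel pair $R[m]$ lies in $\Sigma_Y(\EE)$. Its section and the projection $h^*R[m]\to R[m]$ both factor through the diagonal $A\into R[m]$, the latter because $h^*(m)$ is monic. So the diagonal is invertible, and $m$ is monic. The section of $B$ and the projection $h^*B\to B$ both factor through the monomorphism $m$, which is therefore invertible.
\endproof

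\begin{thebibliography}{99}

\bibitem{Ba} M. Barr, \emph{Exact categories}, Lecture Notes in Math. 236, Springer (1971), 1--120.

\bibitem{B91} D. Bourn, \emph{Normalization equivalence, kernel equivalence and affine categories}, Lecture Notes in Math. 1488, Springer (1991), 43--62.

\bibitem{B96} D. Bourn, \emph{Mal'cev categories and fibration of pointed objects}, Appl. Categ. Structures 4 (1996), 307--327.

\bibitem{B13} D. Bourn, \emph{Two ways to centralizers of equivalence relations}, Appl. Categ. Structures, doi:10.1007/s10485-013-9347-2.

\bibitem{B15} D. Bourn, \emph{Partial Mal'tsevness and partial protomodularity}, arXiv:1507.02886 (2015).

\bibitem{B26} D. Bourn, \emph{Hypersubtraction and semi-direct product}, arXiv:2602.06651 (2026).

\bibitem{BG} D. Bourn and M. Gran, \emph{Centrality and connectors in Maltsev categories}, Algebra Universalis 48 (2002), 309--331.

\bibitem{BGJ} D. Bourn, M. Gran and P.-A. Jacqmin, \emph{On the naturalness of Mal'tsev categories}, arXiv:1904.06719 (2019).

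\bibitem{BMMS} D. Bourn, N. Martins-Ferreira, A. Montoli and M. Sobral, \emph{Schreier split epimorphisms in monoids and in semirings}, Textos de Matem\'atica, S\'erie B, Universidade de Coimbra (2014).

\bibitem{BM} D. Bourn and A. Montoli, \emph{The $3\times3$ lemma in the $\Sigma$-Mal'tsev and $\Sigma$-protomodular settings. Applications to monoids and quandles}, arXiv:1801.09104 (2018).

\bibitem{CLP} A. Carboni, J. Lambek and M.C. Pedicchio, \emph{Diagram chasing in Mal'cev categories}, J. Pure Appl. Algebra 69 (1991), 271--284.

\bibitem{CPP} A. Carboni, M.C. Pedicchio and N. Pirovano, \emph{Internal graphs and internal groupoids in Mal'cev categories}, CMS Conf. Proc. 13 (1992), 97--109.

\bibitem{MV} N. Martins-Ferreira and T. Van der Linden, \emph{Categories vs. groupoids via generalised Mal'tsev properties}, arXiv:1206.2745 (2012).

\end{thebibliography}

\noindent Keywords: $\Sigma$-Mal'tsev category, difunctional relation, base-change, centralizer.

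\smallskip

\noindent Mathematics Subject Classification: 18E13, 18D30, 08B05.

\end{document}
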